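\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scrO}{\mathscr O}
\newcommand{\Cinf}{\mathscr C^\infty}
\newcommand{\Pell}{\mathsf P_0}
\newcommand{\Psig}{P_\sigma}
\newcommand{\Pconj}{P_{\sigma,\varphi}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\LS}{Lopatinski\u{\i}-\v{S}apiro}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
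\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trace}{tr}

\begin{document}

\title[Stabilization of the damped plate equation]{An elementary proof of the
stabilization of the damped plate equation under general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le~Rousseau and Zongo showed that the energy of a damped plate decays
logarithmically, for any open damping region and any self-adjoint nonnegative
boundary problem of \LS\ type. We give a short proof of this theorem, free of
microlocal analysis. One integration by parts yields a unique continuation
inequality for $\Delta+\lambda$ that needs no boundary condition. Its remainder
is absorbed by the ordinary elliptic estimate for $\Delta^2$. The boundary
Carleman estimate of Le~Rousseau and Zongo is not needed; an appendix gives an
elementary proof of that estimate as well.
\end{abstract}

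\maketitle
\tableofcontents

\section{Introduction}

Let $(\overline\Omega,g)$ be a smooth compact connected Riemannian manifold of
dimension $d$ with boundary, for instance the closure of a smooth bounded domain
of $\R^d$, and let $\Delta$ be its Laplace-Beltrami operator. We study the
damped plate equation
\begin{equation}\label{eq: plate}
\begin{cases}
\partial_t^2y+\Delta^2y+\alpha(x)\partial_ty=0 &\text{in }\R_+\times\Omega,\\
B_1y=B_2y=0 &\text{on }\R_+\times\partial\Omega,\\
(y,\partial_ty)_{|t=0}=(y^0,y^1).
\end{cases}
\end{equation}
The function $\alpha\in L^\infty(\Omega)$ is nonnegative, and bounded below by a
positive constant on a nonempty open set $\scrO\subset\Omega$. Each $B_j$ is a
differential operator with smooth coefficients, of arbitrary order $k_j$, that
contains at most three normal derivatives. We make two assumptions:
\begin{enumerate}
\item[(H1)] $(\Delta^2,B_1,B_2)$ fulfills the \LS\ condition, recalled in
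Section~\ref{sec: setting};
\item[(H2)] the operator $\Pell=\Delta^2$, with domain
\[
D(\Pell)=\{u\in H^4(\Omega);\ B_1u=B_2u=0\text{ on }\partial\Omega\},
\]
is self-adjoint and nonnegative on $L^2(\Omega)$.
\end{enumerate}
The kernel of $\Pell$ may be nontrivial.

\subsection{On logarithmic stabilization}
Logarithmic decay for an arbitrary damping region goes back to
G.~Lebeau~\cite{Lebeau} and to G.~Lebeau and L.~Robbiano~\cite{LR}, for waves.
The clamped plate was treated by J.~Le~Rousseau and L.~Robbiano~\cite{LRR}.
Y.~Cui, X.~Fu and J.~Tian~\cite{CFT} gave another approach to clamped and hinged
plates, through a weighted inequality of fourth order.

The result under (H1) and (H2) alone is due to J.~Le~Rousseau and
E.~W.-B.~Zongo~\cite{LZ}, and theirs is the only proof we know of in this
generality. It rests on a Carleman estimate at the boundary for
\[
\Psig=\Delta^2-\sigma^4=(\Delta+\sigma^2)(\Delta-\sigma^2).
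\]
They show that the \LS\ condition survives conjugation by a suitable weight,
prove a microlocal estimate for each configuration of the roots of the
conjugated symbols, and patch these estimates together. None of these steps
occurs in our proof of the decay.

\subsection{Method}
In Proposition~\ref{prop: uc} we show that every $w\in H^2(\Omega)$, whatever
its boundary values, satisfies
\begin{equation}\label{eq: key intro}
\tau\|w\|_{L^2(\Omega)}\le C\|\nabla w\|_{L^2(\Omega)}
+e^{C\tau}\big(\|(\Delta\pm\sigma^2)w\|_{L^2(\Omega)}+\|w\|_{L^2(\scrO)}\big)
\end{equation}
for $\tau\ge C(1+|\sigma|)$. The proof consists in integrating the classical
pointwise Carleman inequality against $1-e^{-2\tau\varphi}$, where the weight
function $\varphi$ vanishes on $\partial\Omega$. No boundary term appears.

To see why this is enough, let $\Pell u=\sigma^4u$, with $\sigma\ge1$ and
$\|u\|_{L^2}=1$. Elliptic regularity gives $\|u\|_{H^k}\le C\sigma^k$ for
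$k\le4$. This is the only use of the boundary conditions. Apply
\eqref{eq: key intro} to the two functions $(\Delta\pm\sigma^2)u$, whose
difference is $2\sigma^2u$. One finds
\[
\tau\sigma^2\le C\sigma^3+e^{C\tau}\|u\|_{H^2(\scrO)}.
\]
If $\tau$ is a large multiple of $\sigma$, this reads
$\|u\|_{H^2(\scrO)}\ge e^{-C\sigma}$. With source terms, the same argument is
the observability inequality of \cite{LZ}. From there we follow the usual route
\cite{Lebeau,LR,LRR,LZ}, through a resolvent estimate.

\subsection{On unique continuation up to the boundary}
Logarithmic stability estimates without boundary conditions were proven by
K.-D.~Phung~\cite{Phung} and L.~Bourgeois~\cite{Bourgeois}. The work closest to
\eqref{eq: key intro} is that of M.~Choulli and H.~Takase~\cite{CT}. They use
one global weight, constant on the unobserved boundary, and exploit the fact
that only the tangential gradient has an unfavorable sign there. Their estimate
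has $\|w\|_{H^2(\Omega)}$ in place of $\|\nabla w\|_{L^2(\Omega)}$, which would
force $\tau\gtrsim\sigma^2$ in the argument above. The factor
$1-e^{-2\tau\varphi}$ removes this loss. To our knowledge, this factor and the
absorption of the remainder by elliptic regularity are the new points.

The other ingredients are known. Pointwise inequalities such as
Lemma~\ref{lemma: pointwise} are classical \cite{FI,FLZ}, and the weight is that
of A.~Fursikov and O.~Imanuvilov~\cite{FI}. The factorization of $\Psig$ is used
in \cite{LRR,LZ}, and F.~Hassine~\cite{Hassine} stabilizes a transmission plate
by second-order Carleman estimates. Splitting a plate mode into two Helmholtz
components is an old device; see \cite{KLM} for a recent use.

\subsection{Geometrical setting}\label{sec: setting}
Gradients, Hessians, divergences and integrals are those of $g$, and we write
$\langle\cdot,\cdot\rangle$ for $g$. Near a boundary point, normal geodesic
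coordinates $x=(x',x_d)$ identify $\Omega$ with $\{x_d>0\}$. The principal
symbol of $-\Delta$ is then $q(x,\xi)=\xi_d^2+r(x,\xi')$. That of $B_j$ is
denoted by $b_j(x,\xi)$.

For a monic polynomial $p$ in one variable, let $p^+$ be the monic factor that
carries the roots with $\Im\ge0$. A triple of polynomials $(p,b_1,b_2)$ fulfills
the \emph{\LS\ condition} if $b_1$ and $b_2$ span the space of polynomials
modulo $p^+$. Assumption (H1) is this condition for $(q^2,b_1,b_2)$, viewed as
polynomials in $\xi_d$, for all $x\in\partial\Omega$ and $\xi'\ne0$.

\subsection{Main results}
Statements of \cite{LZ} are numbered as in its arXiv version.

\subsubsection{Observability inequality}
The first result is \cite[Theorem~8.2]{LZ}.

\begin{theorem}[observability inequality]\label{th: observability}
Assume \textup{(H1)} and let $\scrO\subset\Omega$ be open and nonempty. For some
$C>0$, all $\sigma\in\R$ and all $u\in H^4(\Omega)$,
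\[
\|u\|_{H^4(\Omega)}\le Ce^{C|\sigma|}\Big(\|\Psig u\|_{L^2(\Omega)}
+\sum_{j=1}^2|B_ju|_{H^{7/2-k_j}(\partial\Omega)}+\|u\|_{L^2(\scrO)}\Big).
\]
\end{theorem}

\subsubsection{Stabilization result}
On $D(\Pell^{1/2})\oplus L^2(\Omega)$ consider
\[
A=\begin{pmatrix}0&-1\\ \Pell&\alpha\end{pmatrix},\qquad
D(A)=D(\Pell)\oplus D(\Pell^{1/2}).
\]
This is a bounded perturbation of a skew-adjoint operator. Hence, for
$Y^0=(y^0,y^1)\in D(A)$, equation~\eqref{eq: plate} has a unique strong solution
\[
y\in\mathscr C^0\big([0,\infty);D(\Pell)\big)\cap
\mathscr C^1\big([0,\infty);D(\Pell^{1/2})\big)\cap
\mathscr C^2\big([0,\infty);L^2(\Omega)\big).
\]
The energy seminorm and the energy are
\[
\|Y^0\|_{\E}^2=\|\Pell^{1/2}y^0\|_{L^2(\Omega)}^2+\|y^1\|_{L^2(\Omega)}^2,
\qquad \E(y)(t)=\tfrac12\|(y(t),\partial_ty(t))\|_{\E}^2 .
\]
The main theorem is \cite[Theorems~1.2 and~10.3]{LZ}.

\begin{theorem}[logarithmic stabilization]\label{th: stabilization}
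Assume \textup{(H1)} and \textup{(H2)}. For each integer $n\ge1$ there is $C>0$
such that
\[
\E(y)(t)\le\frac{C}{\big(\log(2+t)\big)^{4n}}\,\|A^nY^0\|_{\E}^2,
\qquad t\ge0,\quad Y^0\in D(A^n).
\]
\end{theorem}

For $n=1$ the last factor equals
$\|\Pell y^0+\alpha y^1\|_{L^2(\Omega)}^2+\|\Pell^{1/2}y^1\|_{L^2(\Omega)}^2$.

\begin{remark}
In \cite[Theorem~10.3]{LZ}, one assumes instead of (H2) that $\Pell$ is
symmetric and nonnegative and that the boundary problem has index zero. The map
$u\mapsto(\Delta^2u+u,B_1u,B_2u)$ is then injective with index zero, hence onto.
So $\Pell+1$ is onto and (H2) holds.
\end{remark}

\subsection{Some classical facts}
We quote four results. The first, third and fourth are also taken for granted in
\cite{LZ}. None of them concerns unique continuation.

\smallskip\noindent
(a) \emph{Elliptic estimate} (\cite{ADN}, \cite[Theorem~20.1.2]{Hormander}).
Under (H1), for $u\in H^4(\Omega)$,
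\begin{equation}\label{eq: elliptic}
\|u\|_{H^4(\Omega)}\le C\Big(\|\Delta^2u\|_{L^2(\Omega)}
+\sum_{j=1}^2|B_ju|_{H^{7/2-k_j}(\partial\Omega)}+\|u\|_{L^2(\Omega)}\Big).
\end{equation}

\smallskip\noindent
(b) \emph{Interpolation} (\cite[Theorem~5.2]{AF}). If $U$ is $\Omega$ or a
coordinate ball,
\begin{equation}\label{eq: interpolation}
\|u\|_{H^k(U)}\le C\|u\|_{L^2(U)}^{1-k/4}\|u\|_{H^4(U)}^{k/4},
\qquad 0\le k\le4.
\end{equation}

\smallskip\noindent
(c) \emph{A Morse function} (\cite[Lemma~1.1]{FI}, \cite[Chapter~3]{LLR}). For
any nonempty open set $\omega\subset\Omega$ there is
$\psi\in\Cinf(\overline\Omega)$ such that
\begin{equation}\label{eq: psi}
\psi\ge0,\qquad \psi=0\text{ on }\partial\Omega,\qquad
d\psi\ne0\text{ on }\overline\Omega\setminus\omega.
\end{equation}
(Take a Morse function, positive in $\Omega$ and equal to the distance to
$\partial\Omega$ near $\partial\Omega$, and move its critical points into
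$\omega$ by a diffeomorphism.)

\smallskip\noindent
(d) \emph{From the resolvent to the semigroup} (\cite[Theorem~1.5]{BD}, after
\cite{Burq}). Let $e^{-t\calA}$ be a bounded strongly continuous semigroup such
that $\calA-i\lambda$ is invertible, with
$\|(\calA-i\lambda)^{-1}\|\le Ce^{C|\lambda|^{1/2}}$, for all $\lambda\in\R$.
Then, for $n\ge1$,
\begin{equation}\label{eq: BD}
\|e^{-t\calA}\calA^{-n}\|\le C_n\big(\log(2+t)\big)^{-2n},\qquad t\ge0.
\end{equation}

\subsection{Outline}
Section~\ref{sec: uc} proves \eqref{eq: key intro}.
Theorem~\ref{th: observability} follows in Section~\ref{sec: observability}, and
Theorem~\ref{th: stabilization} in Section~\ref{sec: resolvent}.
Appendix~\ref{sec: Carleman} plays no role in these proofs. It recovers the
other main result of \cite{LZ}, the local Carleman estimate, from the same
pointwise inequality.

\subsection{Some notation}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\one_\omega$ for the
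indicator function of $\omega$. The positive constants $c$ and $C$ vary from
line to line. They never depend on $\tau$, $\sigma$, $\lambda$, $\eps$ or on the
function being estimated, whereas $C_\eps$ may depend on $\eps$. The notation
$a\lesssim b$ stands for $a\le Cb$, and $a\asymp b$ for
$a\lesssim b\lesssim a$.

\section{A second-order estimate without boundary condition}\label{sec: uc}

\begin{proposition}\label{prop: uc}
Let $\omega\subset\Omega$ be open and nonempty. There is $C_0\ge1$ such that
\[
\tau\|w\|\le C_0\|\nabla w\|
+e^{C_0\tau}\big(\|(\Delta+\lambda)w\|+\|w\|_{L^2(\omega)}\big)
\]
for $w\in H^2(\Omega)$, $\lambda\in\R$ and $\tau\ge C_0(1+|\lambda|^{1/2})$.
\end{proposition}

\subsection{A pointwise inequality}
Let $\varphi,\mu\in\Cinf(\overline\Omega)$ be real, $\lambda\in\R$ and
$\tau\ge1$. Set
\[
Q=e^{\tau\varphi}(\Delta+\lambda)e^{-\tau\varphi},\qquad X=\nabla\varphi,\qquad
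a=\tau^2|X|^2+\lambda,\qquad b=\Delta\varphi+\mu.
\]
For a smooth real function $v$, write $Xv=\langle X,\nabla v\rangle$ and
\begin{align*}
J&=(2Xv+bv)\nabla v+(av^2-|\nabla v|^2)X,\\
\calC(v)&=(2\nabla^2\varphi+\mu g)(\nabla v,\nabla v)
+\big(2\tau^2\nabla^2\varphi(X,X)-\mu a\big)v^2.
\end{align*}

\begin{lemma}\label{lemma: pointwise}
With $C$ depending only on $\varphi$ and $\mu$, one has
\[
\calC(v)+\tau(Xv)^2\le\tau^{-1}(Qv)^2+\dv J
+C\tau^{-1}\big(|\nabla v|^2+\tau^2v^2\big).
\]
\end{lemma}

\begin{proof}
Set $S=\Delta v+av$ and $M=2Xv+bv$, so that $Qv=S-\tau M+\tau\mu v$. One
computes
\begin{align*}
\dv(M\nabla v)&=M\Delta v+2\nabla^2\varphi(\nabla v,\nabla v)+X(|\nabla v|^2)\\
&\quad+b|\nabla v|^2+v\langle\nabla b,\nabla v\rangle,\\
\dv\big((av^2-|\nabla v|^2)X\big)&=2av\,Xv+2\tau^2\nabla^2\varphi(X,X)v^2
-X(|\nabla v|^2)\\
&\quad+(b-\mu)(av^2-|\nabla v|^2).
\end{align*}
The sum is $\dv J=SM+\calC(v)+v\langle\nabla b,\nabla v\rangle$. On the other
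hand,
\[
\frac\tau2M^2-SM\le\frac1{2\tau}(S-\tau M)^2\le\tau^{-1}(Qv)^2+\tau\mu^2v^2.
\]
Eliminate $SM$, and use $M^2\ge2(Xv)^2-b^2v^2$ and
$\tau|v||\nabla v|\le|\nabla v|^2+\tau^2v^2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop: uc}}
By density, and since $\Delta+\lambda$ has real coefficients, we may take $w$
smooth on $\overline\Omega$ and real.

\medskip\noindent
\textbf{Step 1: the weight.}
Let $\psi$ be as in \eqref{eq: psi} and let $K\ge0$ be such that
$\nabla^2\psi\ge-Kg$. For $\gamma>0$ set
\[
\varphi=e^{\gamma\psi}-1,\qquad h=\gamma e^{\gamma\psi},\qquad \mu=(2K+1)h.
\]
Then $X=h\nabla\psi$ and
$\nabla^2\varphi=h(\nabla^2\psi+\gamma\,d\psi\otimes d\psi)$. Hence
\begin{gather*}
2\nabla^2\varphi+\mu g\ge hg,\\
2\nabla^2\varphi(X,X)-\mu|X|^2\ge h|X|^2\big(2\gamma|\nabla\psi|^2-4K-1\big).
\end{gather*}
Fix $\gamma$ so that the last expression is positive on the compact set
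$\overline\Omega\setminus\omega$. On the whole of $\overline\Omega$ we then have
\[
\calC(v)\ge c\big(|\nabla v|^2+\tau^2v^2\big)
-C\big(|\lambda|+\tau^2\one_\omega\big)v^2 .
\]
Take $v=e^{\tau\varphi}w$ and $\tau\ge C_0(1+|\lambda|^{1/2})$ with $C_0$ large.
Lemma~\ref{lemma: pointwise} gives
\begin{equation}\label{eq: div}
-\dv J\le\tau^{-1}(Qv)^2+C\tau^2\one_\omega v^2
\le e^{C\tau}\big(|(\Delta+\lambda)w|^2+\one_\omega w^2\big).
\end{equation}

\medskip\noindent
\textbf{Step 2: integration.}
The function $\theta=1-e^{-2\tau\varphi}$ takes values in $[0,1]$ and vanishes
on $\partial\Omega$, and $\nabla\theta=2\tau e^{-2\tau\varphi}X$. Multiply
\eqref{eq: div} by $\theta$ and integrate by parts:
\begin{equation}\label{eq: flux}
2\tau\int_\Omega e^{-2\tau\varphi}\langle J,X\rangle
\le e^{C\tau}\big(\|(\Delta+\lambda)w\|^2+\|w\|_{L^2(\omega)}^2\big).
\end{equation}
By the definition of $J$,
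\[
\langle J,X\rangle=\Big(Xv+\frac b2v\Big)^2+\Big(a|X|^2-\frac{b^2}4\Big)v^2
-\big(|X|^2|\nabla v|^2-(Xv)^2\big).
\]
The last parenthesis is the Gram determinant of $X$ and $\nabla v$. It does not
change if a multiple of $X$ is subtracted from
$\nabla v=e^{\tau\varphi}(\nabla w+\tau wX)$, so it is at most
$e^{2\tau\varphi}|X|^2|\nabla w|^2$. Moreover, $X$ does not vanish on
$\overline\Omega\setminus\omega$, so
$a|X|^2-b^2/4\ge c\tau^2-C\tau^2\one_\omega$ if $C_0$ is large. Therefore
\[
e^{-2\tau\varphi}\langle J,X\rangle
\ge c\tau^2w^2-C|\nabla w|^2-C\tau^2\one_\omega w^2 .
\]
Inserting this in \eqref{eq: flux} proves the proposition. \qed

\section{Observability inequality}\label{sec: observability}

\begin{proof}[Proof of Theorem~\ref{th: observability}]
Let $\omega\Subset\scrO$ be a coordinate ball. Set $s=\max(1,|\sigma|)$ and
\begin{align*}
N&=\|u\|_{H^4(\Omega)}+s^4\|u\|,\\
R&=\|\Psig u\|+\sum_{j=1}^2|B_ju|_{H^{7/2-k_j}(\partial\Omega)}
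+\|u\|_{H^2(\omega)}.
\end{align*}
By \eqref{eq: interpolation}, $\|u\|_{H^k(\Omega)}\lesssim s^{k-4}N$ for
$k\le4$. By \eqref{eq: elliptic},
\begin{equation}\label{eq: N}
N\lesssim s^4\|u\|+R.
\end{equation}

Let $0<\eps\le1$. Proposition~\ref{prop: uc} with $\tau=2C_0s/\eps$ gives, for
either sign and all $w\in H^2(\Omega)$,
\begin{equation}\label{eq: eps}
s\|w\|\le\eps\|\nabla w\|
+e^{C_\eps s}\big(\|(\Delta\pm\sigma^2)w\|+\|w\|_{L^2(\omega)}\big).
\end{equation}
The functions $w_\pm=(\Delta\pm\sigma^2)u$ satisfy
\[
(\Delta\mp\sigma^2)w_\pm=\Psig u,\qquad \|\nabla w_\pm\|\lesssim N/s,\qquad
\|w_\pm\|_{L^2(\omega)}\lesssim s^2R.
\]
Thus \eqref{eq: eps} yields
\begin{equation}\label{eq: w}
s^2\|w_\pm\|\le C\eps N+e^{C_\eps s}R.
\end{equation}
We claim that
\begin{equation}\label{eq: u}
s^4\|u\|\le C\eps N+e^{C_\eps s}R.
\end{equation}
If $|\sigma|\ge1$, this follows from $2s^2u=w_+-w_-$. If $|\sigma|<1$, then
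$s=1$ and \eqref{eq: eps} with $w=u$ gives
$\|u\|\le C\eps N+K_\eps(\|w_+\|+R)$ for some $K_\eps\ge1$. One concludes by
\eqref{eq: w} with $\eps/K_\eps$ in place of $\eps$.

Insert \eqref{eq: u} in \eqref{eq: N} and fix $\eps$ small. This gives
$N\le e^{Cs}R$. Finally, by \eqref{eq: interpolation} in $\omega$,
\[
e^{Cs}\|u\|_{H^2(\omega)}\le e^{C's}\|u\|_{L^2(\omega)}^{1/2}N^{1/2}
\le\tfrac12N+e^{2C's}\|u\|_{L^2(\scrO)},
\]
and the term $N/2$ is absorbed.
\end{proof}

\section{Resolvent estimate and stabilization}\label{sec: resolvent}

\subsection{The semigroup in energy variables}
Set $L=\Pell^{1/2}$. By (H2) and \eqref{eq: elliptic}, $L$ is self-adjoint with
compact resolvent. Its range is thus $V=(\ker\Pell)^\perp$, and
$L:D(L)\cap V\to V$ has a bounded inverse $L^{-1}$. On
$\calH=V\oplus L^2(\Omega)$ define
\[
\calA=\begin{pmatrix}0&-L\\ L&\alpha\end{pmatrix},\qquad
D(\calA)=(D(L)\cap V)\oplus D(L).
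\]
For $\alpha=0$ this operator is skew-adjoint with compact resolvent, as one sees
in an eigenbasis of $L$. The damping is a bounded nonnegative perturbation.
Hence $\calA$ has compact resolvent and $e^{-t\calA}$ is a contraction
semigroup.

\subsection{Resolvent estimate}

\begin{proposition}\label{prop: resolvent}
For all $\lambda\in\R$ the operator $\calA-i\lambda$ is invertible, and
$\|(\calA-i\lambda)^{-1}\|_{\mathcal L(\calH)}\le Ce^{C|\lambda|^{1/2}}$.
\end{proposition}

\begin{proof}
Let $Z=(z^0,z^1)\in D(\calA)$ and $F=(f^0,f^1)=(\calA-i\lambda)Z$, that is,
\begin{equation}\label{eq: system}
-Lz^1-i\lambda z^0=f^0,\qquad Lz^0+(\alpha-i\lambda)z^1=f^1.
\end{equation}
Since $\|\alpha^{1/2}z^1\|^2=\Re(F,Z)_\calH$, we have
\begin{equation}\label{eq: dissipation}
\|\alpha z^1\|+\|z^1\|_{L^2(\scrO)}\lesssim\|F\|_\calH^{1/2}\|Z\|_\calH^{1/2}.
\end{equation}
Set $u=z^1+L^{-1}f^0$. Then $Lu=-i\lambda z^0\in D(L)$, so $u\in D(\Pell)$, and
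\eqref{eq: system} gives
\[
(\Pell-\lambda^2)u=i\lambda(\alpha z^1-f^1)-\lambda^2L^{-1}f^0 .
\]
By Theorem~\ref{th: observability} with $\sigma=|\lambda|^{1/2}$, and by
\eqref{eq: dissipation},
\[
\|z^1\|\lesssim\|u\|+\|F\|_\calH\lesssim
e^{C|\lambda|^{1/2}}\big(\|F\|_\calH+\|F\|_\calH^{1/2}\|Z\|_\calH^{1/2}\big).
\]
A bound of the same form holds for $z^0$, because
$\|z^0\|\lesssim\|Lz^0\|\lesssim\|f^1\|+(1+|\lambda|)\|z^1\|$. Young's
inequality then yields $\|Z\|_\calH\lesssim e^{C|\lambda|^{1/2}}\|F\|_\calH$.
In particular $i\lambda$ is not an eigenvalue of $\calA$. As $\calA$ has compact
resolvent, $\calA-i\lambda$ is invertible.
\end{proof}

\subsection{Proof of Theorem~\ref{th: stabilization}}
Set $\Pi(y^0,y^1)=(Ly^0,y^1)$. Then $\|\Pi Y\|_\calH=\|Y\|_\E$, the map $\Pi$
sends $D(A)$ into $D(\calA)$, and $\calA\Pi=\Pi A$ on $D(A)$. Hence, for
$Y^0\in D(A^n)$,
\[
\Pi\big(y(t),\partial_ty(t)\big)=e^{-t\calA}\Pi Y^0
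=e^{-t\calA}\calA^{-n}\,\Pi A^nY^0 .
\]
By Proposition~\ref{prop: resolvent}, estimate \eqref{eq: BD} applies, and it
gives the result. \qed

\appendix

\section{Local Carleman estimate for the fourth-order operator}
\label{sec: Carleman}

We prove here \cite[Theorems~1.1 and~7.3]{LZ}. The idea is that the usual loss
of half a derivative does not occur within distance $1/\tau$ of the boundary.
The traces can therefore be estimated by freezing the coefficients.

\subsection{Statement}
We use normal geodesic coordinates centered at $x^0\in\partial\Omega$, and
$D=-i\partial$. With $\Lambda=(\tau^2+|\xi'|^2)^{1/2}$, let $|f|_{s,\tau}$ be
the $L^2(\R^{d-1})$-norm of $\Lambda(D')^sf_{|x_d=0}$. Set
$|f|_\partial=|f|_{0,\tau}$ and
\[
\|v\|_{4,\tau}=\sum_{|\beta|\le4}\tau^{4-|\beta|}\|D^\beta v\|,\qquad
|\trace(v)|_{3,1/2,\tau}=\sum_{k=0}^3|D_d^kv|_{7/2-k,\tau}.
\]
Fix $\kappa_0'>\kappa_0>0$. Throughout the appendix the parameters satisfy
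\begin{equation}\label{eq: range}
0\le\kappa_0\sigma\le\tau\le\kappa_0'\sigma .
\end{equation}
Let $\varphi$ be smooth and real near $x^0$, and $X=\nabla\varphi$. For
$\varrho=(\xi',\tau,\sigma)$ introduce the polynomials
\[
p_\varrho(\xi_d)=q\big(x^0,\xi+i\tau d\varphi(x^0)\big)^2-\sigma^4,\qquad
b_{j,\varrho}(\xi_d)=b_j\big(x^0,\xi+i\tau d\varphi(x^0)\big).
\]
The hypotheses are those of \cite{LZ}, taken at $x^0$ and in the range
\eqref{eq: range}.
\begin{enumerate}
\item[(C1)] $\partial_d\varphi(x^0)>0$.
\item[(C2)] Sub-ellipticity: for $\tau>0$, $\lambda=\pm\sigma^2$ and any tangent
vector $\xi$ at $x^0$ such that $\langle\xi,X\rangle=0$ and
$|\xi|^2=\tau^2|X|^2+\lambda$,
\[
\nabla^2\varphi(\xi,\xi)+\tau^2\nabla^2\varphi(X,X)>0.
\]
\item[(C3)] $(p_\varrho,b_{1,\varrho},b_{2,\varrho})$ fulfills the \LS\
condition for $\varrho\ne0$.
\end{enumerate}
Condition (C2) is the usual one. Indeed, once vectors and covectors are
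identified, its two equations mean that $q(x,\xi+i\tau d\varphi)-\lambda=0$. The
Poisson bracket of the real and imaginary parts of this symbol is $4\tau$ times
the displayed quantity.

\begin{theorem}[local Carleman estimate]\label{th: Carleman}
Assume \textup{(C1)--(C3)}. There are a neighborhood $W^0$ of $x^0$ and
$C,\tau_0>0$ such that
\begin{multline*}
\tau^{-1/2}\|e^{\tau\varphi}u\|_{4,\tau}
+|\trace(e^{\tau\varphi}u)|_{3,1/2,\tau}\\
\le C\Big(\|e^{\tau\varphi}\Psig u\|
+\sum_{j=1}^2|e^{\tau\varphi}B_ju|_{7/2-k_j,\tau}\Big)
\end{multline*}
for $\tau\ge\tau_0$ in the range \eqref{eq: range} and
$u\in\Cinf(\overline\Omega)$ supported in $W^0$.
\end{theorem}

We write $v=e^{\tau\varphi}u$, and denote by $Q_\pm$, $\Pconj=Q_\pm Q_\mp$ and
$B_{j,\varphi}$ the conjugates of $\Delta\pm\sigma^2$, $\Psig$ and $B_j$. We
abbreviate
\[
F=\|\Pconj v\|,\qquad G=\sum_{j=1}^2|B_{j,\varphi}v|_{7/2-k_j,\tau},\qquad
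T=|\trace(v)|_{3,1/2,\tau}.
\]

\subsection{Estimate for the volume norm}

\begin{lemma}\label{lemma: volume}
Assume \textup{(C1)} and \textup{(C2)}. Fix $0<\delta\le1$ and set
\[
m=\tau^{-1/2}+e^{-\delta\tau x_d},\qquad
N_k=\sum_{|\beta|\le k}\tau^{4-|\beta|}\|mD^\beta v\|.
\]
There is a neighborhood $W$ of $x^0$ such that $N_4\lesssim F+T$ for $\tau$
large and $v$ supported in $W$.
\end{lemma}

\begin{proof}
\textbf{Step 1: each factor.}
The ratio $\ell=\lambda/\tau^2$, where $\lambda=\pm\sigma^2$, varies in a
compact set. Fix one value $\ell_0$. At $x^0$, set $\rho=|X|^2+\ell_0$ and let
$\nu$ be the least eigenvalue of the form $\nabla^2\varphi$ restricted to
$X^\perp$. There is a constant $\mu$ such that
\[
2\nu+\mu>0,\qquad 2\nabla^2\varphi(X,X)-\mu\rho>0 .
\]
If $\rho<0$, take $\mu$ large. If $\rho\ge0$, (C2) gives
$\rho\nu+\nabla^2\varphi(X,X)>0$, and one takes $\mu$ slightly above $-2\nu$.
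(If $d=1$, only the second inequality is required. It can be solved for $\mu$ if
$\rho\ne0$, and it is (C2) if $\rho=0$.) For $K$ large, $z$ real and $(x,\ell)$
near $(x^0,\ell_0)$, it follows that
\[
\calC(z)+K(Xz)^2\ge c\big(|\nabla z|^2+\tau^2z^2\big).
\]
Finitely many values $\ell_0$ suffice, and this determines $W$, which we shrink
so that $\partial_d\varphi\ge c$ in $W$. Integrate the inequality of
Lemma~\ref{lemma: pointwise}, using $|J|\lesssim|\nabla z|^2+\tau^2z^2$ at the
boundary. For $z$ supported in $W$ and $\tau$ large, we obtain
\begin{equation}\label{eq: second order}
\tau^{3/2}\|z\|+\tau\|Xz\|\lesssim
\|Q_\pm z\|+\tau^{1/2}|\nabla z|_\partial+\tau^{3/2}|z|_\partial .
\end{equation}

\medskip\noindent
\textbf{Step 2: the boundary layer.}
With $\eta=e^{-\delta\tau x_d}$, integrate
\[
\dv(\eta^2z^2X)
=\eta^2\big(2z\,Xz+(\Delta\varphi-2\delta\tau\,\partial_d\varphi)z^2\big).
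\]
For $\tau$ large this gives
$\tau\|\eta z\|^2\lesssim\|\eta z\|\,\|Xz\|+|z|_\partial^2$, whence
\[
\tau^2\|\eta z\|\lesssim\tau\|Xz\|+\tau^{3/2}|z|_\partial.
\]
So the right-hand side of \eqref{eq: second order} also controls
$\tau^2\|mz\|$. This extends to complex $z$, since $Q_\pm$ has real
coefficients. For $z=Q_\mp v$ we get $\tau^2\|mQ_\mp v\|\lesssim F+T$. As
$Q_+v-Q_-v=2\sigma^2v$ and $\sigma\asymp\tau$, we conclude that
$N_0\lesssim F+T$.

\medskip\noindent
\textbf{Step 3: derivatives.}
Since $|\partial_d^jm|\le\tau^jm$, the Leibniz rule (and an induction on $k$)
gives
\[
N_k\asymp\sum_{j\le k}\tau^{4-j}\|mv\|_{H^j(\Omega)},\qquad
\|\Delta^2(mv)-m\Pconj v\|\lesssim N_3 .
\]
Apply \eqref{eq: elliptic} to $mv$ with the clamped boundary operators $1$ and
$\partial_d$, which fulfill (H1). The boundary terms are $O(T)$, so
$N_4\lesssim F+T+N_3$. By \eqref{eq: interpolation},
$N_3\le\eps N_4+C_\eps N_0$ for any $\eps>0$. The lemma follows.
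\end{proof}

\subsection{Estimate for the traces with frozen coefficients}
Let $P^0$ and $B_j^0$ be the constant coefficient operators with symbols
$p_\varrho(\xi_d)$ and $b_{j,\varrho}(\xi_d)$. The algebraic step of the next
proof, in which $b_1$ and $b_2$ are completed by multiples of $p^+$, is taken
from \cite{BLR,LZ}.

\begin{lemma}\label{lemma: frozen}
Assume \textup{(C3)}. There is $0<\delta\le1$ such that
\[
T\lesssim\|e^{-\delta\tau x_d}P^0v\|+\sum_{j=1}^2|B_j^0v|_{7/2-k_j,\tau}
\]
for $\tau>0$ and $v$ supported near $x^0$.
\end{lemma}

\begin{proof}
Write $\|y\|_\delta=\|e^{-\delta t}y\|_{L^2(\R_+)}$. We first find $\delta$ such
that
\begin{equation}\label{eq: ODE}
\sum_{k=0}^3|D_t^ky(0)|\lesssim\|p_\varrho(D_t)y\|_\delta
+\sum_{j=1}^2|b_{j,\varrho}(D_t)y(0)|
\end{equation}
for $y\in\Cinf_c([0,\infty))$ and all $\varrho$ with $\Lambda=1$. These
$\varrho$ form a compact set, and \eqref{eq: ODE} persists if $\delta$ is
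decreased. It is thus enough to argue near one point $\varrho^0$.

Number the roots $r_1,\dots,r_4$ of $p_\varrho$ so that each is close to its
value at $\varrho^0$, and so that $r_1,\dots,r_n$ are those with negative
imaginary part at $\varrho^0$. For $\delta$ small and $\varrho$ near
$\varrho^0$, one has $\Im r_k\le-2\delta$ for $k\le n$. For such $k$ and
$f\in\Cinf_c([0,\infty))$, integrating the derivative of $e^{-2\delta t}|f|^2$
gives
\[
|f(0)|^2+2\delta\|f\|_\delta^2\le2\|(D_t-r_k)f\|_\delta\,\|f\|_\delta .
\]
Set $e_k(\xi_d)=\prod_{l>k}(\xi_d-r_l)$, so that $e_0=p_\varrho$. By induction,
\[
|e_k(D_t)y(0)|+\|e_k(D_t)y\|_\delta\lesssim\|p_\varrho(D_t)y\|_\delta,
\qquad 1\le k\le n.
\]
At $\varrho^0$, the polynomials $e_1,\dots,e_n$ span the multiples of
$p_\varrho^+$ of degree at most three. By (C3), together with $b_{1,\varrho}$
and $b_{2,\varrho}$ they span all polynomials of degree at most three. Some
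$4\times4$ minor of their coefficients is therefore bounded away from zero near
$\varrho^0$. So $1,\xi_d,\xi_d^2,\xi_d^3$ are combinations of these polynomials
with bounded coefficients, which proves \eqref{eq: ODE}.

For a general $\varrho$, apply \eqref{eq: ODE} at $\varrho/\Lambda$ to
$y(t)=\Lambda^{7/2}\hat v(\xi',t/\Lambda)$, where $\hat v$ is the Fourier
transform in $x'$. By homogeneity,
\begin{multline*}
\sum_{k=0}^3\Lambda^{7/2-k}|D_d^k\hat v(\xi',0)|
\lesssim\|e^{-\delta\Lambda x_d}p_\varrho(D_d)\hat v(\xi',\cdot)\|_{L^2(\R_+)}\\
+\sum_{j=1}^2\Lambda^{7/2-k_j}|b_{j,\varrho}(D_d)\hat v(\xi',0)|.
\end{multline*}
Since $\Lambda\ge\tau$, Plancherel's theorem gives the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{th: Carleman}}
We first note that, for $\chi\in\Cinf_c(\R^{d-1})$, $s\in\R$ and $\tau\ge1$,
\begin{equation}\label{eq: product}
|\chi f|_{s,\tau}\le\big(\sup|\chi|+C_{\chi,s}\tau^{-1}\big)|f|_{s,\tau}.
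\end{equation}
Indeed, $\Lambda$ is $1$-Lipschitz and $\Lambda\ge\tau$, so the mean value
theorem gives
\[
\big|\Lambda(\xi')^s\Lambda(\zeta')^{-s}-1\big|
\le|s|\,\tau^{-1}(1+|\xi'-\zeta'|)^{|s|+1}.
\]
By Young's convolution inequality, $\Lambda(D')^s\chi\Lambda(D')^{-s}-\chi$ then
has norm $O(\tau^{-1})$ on $L^2(\R^{d-1})$.

Take $\delta$ from Lemma~\ref{lemma: frozen}, then $W$ from
Lemma~\ref{lemma: volume}. Let $v$ be supported in $W^0=\{|x|<\eps\}$, with
$\eps$ so small that $\{|x|<2\eps\}\subset W$. The operator $\Pconj-P^0$ is a
sum of terms $\chi(x)\tau^lD^\beta$, with $\chi$ smooth and $l+|\beta|\le4$, and
$\chi(x^0)=0$ when $l+|\beta|=4$. Hence
\[
\|e^{-\delta\tau x_d}P^0v\|\le F+C(\eps+\tau^{-1})N_4 .
\]
The operator $B_{j,\varphi}-B_j^0$ has the same form, with $k_j$ in place of $4$
and with $\beta_d\le3$. Cut its coefficients off outside $\{|x'|<2\eps\}$ and
use \eqref{eq: product}. This gives
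\[
\sum_{j=1}^2|B_j^0v|_{7/2-k_j,\tau}\le G+(C\eps+C_\eps\tau^{-1})T .
\]
The two lemmata now yield
\[
T\le C(F+G)+(C\eps+C_\eps\tau^{-1})(F+T).
\]
Fix $\eps$ small, then $\tau_0$ large. We obtain $T\lesssim F+G$. Finally,
$m\ge\tau^{-1/2}$, so
$\tau^{-1/2}\|v\|_{4,\tau}\le N_4\lesssim F+T\lesssim F+G$. \qed

\end{document}
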